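\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Per}{Per}

\title{Short proofs on automorphism groups of Toeplitz subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short, elementary proofs of the theorems of Donoso, Durand, Maass and
Petite on automorphisms of Toeplitz subshifts. One of them provides Toeplitz
subshifts of complexity $O(N^{1+\varepsilon})$ whose automorphism group is
torsion free and not finitely generated. Our proof uses a direct count in place
of the complexity theory of $(p,q)$-Toeplitz words, and it allows any function
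tending to infinity instead of $N^{\varepsilon}$. Another provides, over any
infinite odometer, uniquely ergodic Toeplitz subshifts of large entropy whose
only endomorphisms are powers of the shift. We obtain the entropy from the
pigeonhole principle, and the endomorphisms by comparing the lengths of two
intervals. The realization of finitely generated abelian groups with cyclic
torsion follows.
\end{abstract}

\section{Introduction}

Let $\A$ be a finite alphabet and let $\sigma$ be the \emph{shift map} on
$\A^{\Z}$, given by $(\sigma x)_i=x_{i+1}$. A \emph{subshift} is a nonempty closed
set $X\subseteq\A^{\Z}$ with $\sigma X=X$. Its \emph{complexity} $p_X(N)$ is the
number of words of length $N$ seen in its points, and its \emph{entropy} is
$\lim_N \frac1N\log p_X(N)$. The continuous surjections $X\to X$ commuting with
$\sigma$ are the \emph{endomorphisms}, and the bijective ones are the
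\emph{automorphisms}. They form a monoid $\End(X,\sigma)$ and a group
$\Aut(X,\sigma)$. When these coincide, $X$ is \emph{coalescent}.

For a minimal subshift, $\Aut(X,\sigma)/\langle\sigma\rangle$ is finite if
$\liminf p_X(N)/N<\infty$ \cite{CKlin,DDMP16}, and it is a torsion group if
$\liminf p_X(N)/N^2=0$ \cite{CKquad}. Salo \cite{Salo} found a Toeplitz subshift
between these two regimes whose automorphism group is not finitely generated.
At the other end, Toeplitz subshifts with positive entropy and
$\Aut(X,\sigma)=\langle\sigma\rangle$ were built in \cite{BK,DKL}. Donoso, Durand,
Maass and Petite \cite{DDMP} extended both kinds of examples. Their principal
results are a construction in low complexity (their Theorem~4.1) and a
construction in large entropy (their Theorems~5.1 and~5.4), preceded by an
algebraic description of the group (their Theorem~3.2). We prove all four
statements. The algebraic one is Theorem~\ref{thm:roots} below.

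Theorem~\ref{thm:low} treats low complexity. As in \cite{Salo,DDMP}, the
automorphisms shift the letters lying in the holes of a periodic pattern. The
proof in \cite{DDMP} takes both the complexity and the periodic structure of
its examples from the work of Cassaigne and Karhum\"aki \cite{CaKa}. We need
neither. Our patterns carry a marker that makes the periods visible, and they
consist almost entirely of zeros. So at each scale the sequence is periodic
apart from a few positions, and its words can be counted by hand. The count
reaches every superlinear bound. In particular, it answers the question in
\cite{DDMP} about complexity $O(N\log N)$. The closest result we know is due to
Pavlov and Schmieding \cite[Theorem~1.5]{PS}. Under such bounds they realize every
countable locally finite group as $\Aut(X,\sigma)/\langle\sigma\rangle$ with $X$
minimal, but their statement does not assert that $X$ is Toeplitz or that
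$\Aut(X,\sigma)$ is torsion free.

Theorems~\ref{thm:entropy} and~\ref{thm:groups} treat large entropy. The proof in
\cite{DDMP} studies overlaps of words, locates the image of an extensible word,
and then inducts through the levels. Its entropy bound uses Stirling's formula
and an infinite product. We dispense with all these steps. Each skeleton of our
sequence has, per period, one interval without holes that is much longer than
the others. An endomorphism of radius $r$ shortens it by at most $2r$, and so
cannot move it by more than $r$. The plan of filling the end blocks and bounding
the displacement by the radius belongs to Bu{\l}atek and Kwiatkowski \cite{BK}
and was extended to $\Z^d$ by Medynets and Talisse \cite{MT}; see also
\cite{DKK} for the action of automorphisms on holes. In \cite{MT} the bound is
obtained hole by hole, once for the automorphism and once for its inverse.
Comparing lengths takes one step and uses no inverse, so it gives coalescence
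too. Permuting blocks to get unique ergodicity is an idea of Grillenberger
\cite{Gr}, also used in \cite{DDMP}. We count the permutations by the usual
pigeonhole argument on types.

\section{Background}

The three lemmas of this section are known, and we include their proofs. All
intervals are intervals of integers. By the Curtis--Hedlund--Lyndon theorem,
each endomorphism $\phi$ has a \emph{radius} $r$: the letter $\phi(y)_i$ is a fixed
function of the word $y|_{[i-r,i+r]}$.

\subsection{Odometers and Toeplitz subshifts}

A \emph{scale} is a sequence $(p_n)$ of positive integers with $p_n\mid p_{n+1}$.
Its \emph{odometer} is the compact group $\Z_{(p_n)}=\varprojlim\Z/p_n\Z$, with the
dynamics $g\mapsto g+1$. Passing to a subsequence of the scale does not change
the odometer.

For $x\in\A^{\Z}$ and $p\ge1$, put
$\Per_p(x)=\{i: x_{i+kp}=x_i\text{ for all }k\in\Z\}$. The other positions are the
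\emph{$p$-holes}. Writing a symbol $?$ in them gives the \emph{skeleton} $S_p(x)$.
The sequence $x$ is \emph{Toeplitz} if the sets $\Per_p(x)$ cover $\Z$. Its orbit
closure $X$ is then minimal, and is called a \emph{Toeplitz subshift}. A
\emph{periodic structure} of $x$ is a scale $(p_n)$ such that the sets
$\Per_{p_n}(x)$ cover $\Z$ and $S_{p_n}(x)$ has least period $p_n$. Every Toeplitz
sequence has one \cite{Wi}; for instance, let $p_n$ be the least period of
$S_{n!}(x)$. We call $\Z_{(p_n)}$ the \emph{odometer of} $X$.

\begin{lemma}[\cite{Wi}]\label{lem:factor}
If $(p_n)$ is a periodic structure of $x$, there is a factor map
$\pi\colon X\to\Z_{(p_n)}$ such that $\pi^{-1}(0)=\{x\}$ and
$S_{p_n}(y)=\sigma^{\pi(y)_n}S_{p_n}(x)$ for all $y\in X$ and all $n$.
\end{lemma}

\begin{proof}
The closures of the sets $\{\sigma^{j+kp_n}x:k\in\Z\}$, $0\le j<p_n$, cover $X$. If
$y$ is in the $j$th one, then $S_{p_n}(y)$ has all the letters of
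$\sigma^jS_{p_n}(x)$. By minimality we can exchange $x$ and $y$, so the two
skeletons have equally many holes per period. Hence
$S_{p_n}(y)=\sigma^jS_{p_n}(x)$. This determines $j$, so the closed sets are
disjoint, and $\pi(y)_n=j$ defines a factor map. If $\pi(y)=0$, then $y$ agrees
with $x$ on every $\Per_{p_n}(x)$, so $y=x$.
\end{proof}

\subsection{Endomorphisms as translations}

\begin{lemma}[see \cite{DDMP16}]\label{lem:embed}
Let $\pi$ be a factor map from a minimal subshift $X$ onto an odometer, with
$\pi^{-1}(0)=\{x\}$. Then $g(\phi)=\pi(\phi x)$ is an injective homomorphism from
$\End(X,\sigma)$ to the odometer, and $g(\sigma)=1$. In particular, the
endomorphisms of a Toeplitz subshift commute.
\end{lemma}

\begin{proof}
The function $\pi\circ\phi-\pi$ is continuous and shift invariant, so it is the
constant $g(\phi)$. Thus $g(\phi\psi)=g(\phi)+g(\psi)$. If $g(\phi)=g(\psi)$, pick
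$y$ with $\pi(y)=-g(\phi)$. Then $\phi y=x=\psi y$, and the orbit of $y$ is dense,
so $\phi=\psi$.
\end{proof}

\subsection{Products with coprime periods}

\begin{lemma}[see \cite{Salo,DDMP}]\label{lem:product}
Let $b_0,\dots,b_d$ be pairwise coprime positive integers. Let $X_i$ be generated
by a sequence $x^i$ in which each position has a period that is a power of $b_i$.
Then $X_0\times\dots\times X_d$ is a Toeplitz subshift, and its endomorphisms are
the products of endomorphisms of the factors.
\end{lemma}

\begin{proof}
The sequence $x=(x^0,\dots,x^d)$ is Toeplitz. Given integers $j_0,\dots,j_d$,
choose $t_m$ with $t_m\equiv j_i\pmod{b_i^m}$ for all $i$. Then
$\sigma^{t_m}x\to(\sigma^{j_0}x^0,\dots,\sigma^{j_d}x^d)$, so $x$ generates the
whole product. The map $\sigma_j$ that shifts only the $j$th factor is an
automorphism, so it commutes with every endomorphism $\phi$ by
Lemma~\ref{lem:embed}. The $i$th component of $\phi$ is therefore invariant under
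$\sigma_j$ for $j\ne i$. By minimality of the factors, it depends only on the
$i$th coordinate.
\end{proof}

\section{Roots of the shift}

We write $T(H)$ for the torsion subgroup of an abelian group $H$. A finite
Toeplitz subshift is one periodic orbit, with automorphism group
$\langle\sigma\rangle$, so we leave this case aside.

\begin{theorem}\label{thm:roots}
Let $X$ be an infinite Toeplitz subshift and $T=T(\Aut(X,\sigma))$.
\begin{enumerate}
\item If $\Aut(X,\sigma)/\langle T,\sigma\rangle$ is a torsion group, then each
subgroup $H\ni\sigma$ of $\Aut(X,\sigma)$ is generated by $T(H)$ and the elements
of $H$ that are roots of $\sigma$ modulo $T(H)$.
\item If $\Aut(X,\sigma)/\langle\sigma\rangle$ is finite, then
$\Aut(X,\sigma)\cong\Z\oplus T$ and $T$ is finite cyclic.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Each $\phi\in H$ has a positive power in $\langle\sigma\rangle$. So the
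finitely generated abelian group $\langle\phi,\sigma\rangle$ has rank one, and it
equals $\langle\rho\rangle\oplus F$ with $F$ finite. Here $F\subseteq T(H)$, and
$\rho$ or $\rho^{-1}$ is a root of $\sigma$ modulo $F$.

(2) The group is finitely generated abelian of rank one, hence isomorphic to
$\Z\oplus T$ with $T$ finite. By Lemma~\ref{lem:embed}, $T$ embeds in
$\varprojlim\Z/p_n\Z$. Being finite, it embeds in some $\Z/p_n\Z$.
\end{proof}

\section{Infinitely generated groups in almost linear complexity}

Taking $\omega(N)=N^{\varepsilon}$ in the next theorem gives
\cite[Theorem~4.1]{DDMP}. By \cite{CKlin,DDMP16}, the hypothesis
$\omega\to\infty$ cannot be weakened.

\begin{theorem}\label{thm:low}
Let $\omega\colon\mathbb{N}\to[1,\infty)$ tend to infinity. There is a Toeplitz
subshift $X\subseteq\{0,1\}^{\Z}$ such that $p_X(N)\le25N\omega(N)$ for all
$N\ge1$, and $\Aut(X,\sigma)$ is torsion free and not finitely generated.
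\end{theorem}

\subsection{Marked patterns with two holes}

Let $\Omega=\{0,1\}^{\Z}$. For odd $q\ge5$, define a continuous injection
$\Phi_q\colon\Omega\to\Omega$ by
\[
\Phi_q(y)|_{[kq,(k+1)q)}=1\,y_{2k}\,y_{2k+1}\,0^{q-3}\qquad(k\in\Z).
\]
Let $q_1,q_2,\ldots\ge5$ be powers of $5$, to be chosen later. Put
\[
p_n=q_1\cdots q_n,\qquad \Psi_n=\Phi_{q_1}\circ\dots\circ\Phi_{q_n},
\]
with $p_0=1$ and $\Psi_0=\mathrm{id}$. Thus $\Psi_n(y)$ is obtained by copying $y$,
in order, into a fixed pattern of period $p_n$ that has $2^n$ vacant positions
per period.

\begin{lemma}\label{lem:fill}
For all $n\ge0$, $r\in\Z$ and $y,y'\in\Omega$:
\begin{enumerate}
\item $\sigma^r\Psi_n(y)=\Psi_n(y')$ if and only if $r=kp_n$ and
$y'=\sigma^{2^nk}y$ for some $k\in\Z$;
\item $\Psi_n(y)$ and $\Psi_n(y')$ agree on $[-n,n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The occurrences of $001$ in $\Phi_q(y)$ end exactly at the multiples of $q$.
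So $\sigma^s\Phi_q(y)=\Phi_q(y')$ if and only if $s=lq$ and $y'=\sigma^{2l}y$ for
some $l$. Now induct on $n$, the case $n=0$ being trivial. Since
$\Psi_n=\Psi_{n-1}\circ\Phi_{q_n}$, the equality in (1) holds if and only if
\[
r=jp_{n-1},\qquad 2^{n-1}j=lq_n,\qquad y'=\sigma^{2l}y
\]
for some $j,l$. As $q_n$ is odd, the middle equation says that $j=kq_n$ and
$l=2^{n-1}k$ for some $k$.

(2) If $\Phi_q$ copies $y_j$ to position $i$, then $0\le j<i$ or $i<j<0$. So if two
sequences agree on $[-m,m)$, with $m\ge0$, their images agree on $[-m-1,m+1)$.
Apply this $n$ times.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:low}}

\noindent\emph{The subshift.}
By Lemma~\ref{lem:fill}(2), the nested compact sets $\Psi_n(\Omega)$ meet in a
single point $x$. Since $\Psi_n(\Omega)$ is invariant under $\sigma^{\pm p_n}$, we
have $[-n,n)\subseteq\Per_{p_n}(x)$. So $x$ is Toeplitz, with periods that are
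powers of $5$. Let $X$ be its orbit closure.

\medskip\noindent\emph{Absence of torsion.}
By Lemma~\ref{lem:fill}(1), the compact sets $\sigma^r\Psi_n(\Omega)$,
$0\le r<p_n$, are disjoint and cyclically permuted by $\sigma$. Their union $Y_n$
is a subshift containing $X$. Recording the index $r$ for each $n$ gives a factor
map $\pi\colon X\to\Z_{(p_n)}$ with $\pi^{-1}(0)=\{x\}$. By Lemma~\ref{lem:embed},
$\Aut(X,\sigma)$ embeds in $\Z_{(p_n)}$. This is the group of $5$-adic integers,
which is torsion free.

\medskip\noindent\emph{Infinite generation.}
By Lemma~\ref{lem:fill}(1), the formula
\[
\varphi_n\bigl(\sigma^r\Psi_n(y)\bigr)=\sigma^r\Psi_n(\sigma y)
\qquad(r\in\Z,\ y\in\Omega)
\]
gives a well defined map $Y_n\to Y_n$ with $\varphi_n^{2^n}=\sigma^{p_n}$. It
commutes with $\sigma$ and is continuous on each of the $p_n$ pieces of $Y_n$.

We check that $\varphi_n$ preserves $X$. We have $x=\Psi_n(x')$, where $x'$ is the
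Toeplitz sequence built in the same way from $q_{n+1},q_{n+2},\dots$. Choose $k_m$
with $2^nk_m\equiv1\pmod{5^m}$. Each position of $x'$ has a period that is a power
of $5$, so $\sigma^{2^nk_m}x'\to\sigma x'$ and
\[
\varphi_n(x)=\Psi_n(\sigma x')=\lim_m\Psi_n(\sigma^{2^nk_m}x')
=\lim_m\sigma^{k_mp_n}x\in X.
\]
Hence $\varphi_n(X)\subseteq X$. As $\varphi_n^{2^n}=\sigma^{p_n}$, the restriction
of $\varphi_n$ is an automorphism of $X$, and $g(\varphi_n)=p_n/2^n$. These
rational numbers have unbounded denominators, so the group they generate is not
finitely generated. Neither is the abelian group $\Aut(X,\sigma)$, which contains
a copy of it.

\medskip\noindent\emph{Complexity.}
Let $p_{n-1}\le N<p_n$ and put $d_n=3\cdot2^{n-1}$. We compare $x$ with
$z=\Psi_{n-1}(\dots000\dots)$, which has period $p_{n-1}$. We have
$x=\Psi_{n-1}(y)$ with $y\in\Phi_{q_n}(\Omega)$, and $y$ vanishes outside
$\{0,1,2\}+q_n\Z$. Each interval of length $p_n$ receives $2^{n-1}q_n$ consecutive
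letters of $y$. Therefore $x$ agrees with $z$ outside a set $D$ made of $d_n$
residue classes modulo $p_n$.

The windows $[i,i+N)$ that miss $D$ show words of $z$, and there are at most
$p_{n-1}\le N$ of these. For a window that meets $D$, there are at most $d_nN$
possible values of $i$ modulo $p_n$. Given this value, at most $d_n$ letters of the
word are undetermined. Hence
\[
p_X(N)\le c_nN,\qquad\text{where } c_n=1+d_n2^{d_n}.
\]
The constants $c_n$ do not depend on $q_1,q_2,\dots$. For each $n\ge1$, choose
$q_n$ so large that $\omega(N)\ge c_{n+1}$ for all $N\ge p_n$. Then
$p_X(N)\le N\omega(N)$ for $N\ge p_1$, and $p_X(N)\le c_1N=25N$ for $N<p_1$.
\qed

\section{Prescribed finitely generated groups}

The first assertion below is \cite[Theorem~5.1]{DDMP}. The second comes from the
same construction and is used for the zero entropy case of
Theorem~\ref{thm:groups}.

\begin{theorem}\label{thm:entropy}
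Fix an infinite odometer and $h>0$. There is a uniquely ergodic Toeplitz
subshift $X$ with this odometer and entropy at least $h$, such that
$\End(X,\sigma)=\Aut(X,\sigma)=\langle\sigma\rangle$. There is also a Toeplitz
subshift of zero entropy with this odometer that satisfies the same equalities.
\end{theorem}

\begin{proof}
\emph{The construction.}
We define sets $W_n$ of $k_n\ge2$ words of length $p_n$, starting from $p_0=1$ and
an alphabet $W_0$. Given $W_n$, pick $a_n\in W_n$, and let $u_n$ be a concatenation
of all the words of $W_n$, each used once, that begins with $a_n$. Take a term
$p_{n+1}>(k_n+1)p_n$ of the scale of the odometer, and write
$p_{n+1}=(k_n+m+1)p_n$. Choose a set $V_n\subseteq W_n^{\,m}$ of concatenations of
$m$ words such that
\begin{equation}\label{eq:vary}
\text{for each $1\le i\le m$, two elements of $V_n$ differ in their $i$th word.}
\end{equation}
Put
\[
W_{n+1}=\{u_n\,v\,a_n: v\in V_n\}.
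\]
We specify $W_0$, $p_{n+1}$ and $V_n$ only when we come to the entropy.

Since $a_{n+1}$ begins and ends with $a_n$, there is a sequence $x$ with
$x|_{[-p_n,p_n)}=a_na_n$ for all $n$. Let $X$ be its orbit closure. Call the
intervals $[jp_n,(j+1)p_n)$ the \emph{$n$-blocks}. Each of them carries a word of
$W_n$, and each word of $W_n$ is carried by one of them, because it appears in
$u_n$. All words of $W_{n+1}$ have prefix $u_n$ and suffix $a_n$, so
\[
J_n:=[-p_n,k_np_n)\subseteq\Per_{p_{n+1}}(x).
\]
In particular $x$ is Toeplitz. Let $I_n$ be the maximal interval of
$\Per_{p_{n+1}}(x)$ containing $J_n$.

\begin{claim}\label{claim:long}
The interval $I_n$ is finite, of length at least $3p_n$. Every interval of length
at least $2p_n$ contained in $\Per_{p_{n+1}}(x)$ lies in $I_n+kp_{n+1}$ for some
$k\in\Z$.
\end{claim}

\begin{proof}
The length of $J_n$ is $(k_n+1)p_n\ge3p_n$. By \eqref{eq:vary}, each $n$-block
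outside $J_n+p_{n+1}\Z$ contains a $p_{n+1}$-hole, so $I_n$ is finite. An interval
of length at least $2p_n$ contains an $n$-block. If the interval has no holes, this
block lies in some $J_n+kp_{n+1}$, and then the interval lies in $I_n+kp_{n+1}$.
\end{proof}

\noindent\emph{The odometer.}
A period of $S_{p_{n+1}}(x)$ translates $I_n$ to an interval without holes, so by
the claim it is a multiple of $p_{n+1}$. Thus $(p_n)_{n\ge1}$ is a periodic
structure of $x$, and $X$ has the required odometer.

\medskip\noindent\emph{Endomorphisms.}
Let $\phi$ be an endomorphism of radius $r$, and take $n$ with $p_n\ge2r$. Write
$I_n=[\alpha,\beta)$, and let the integer $t$ represent $g(\phi)=\pi(\phi x)$ modulo
$p_{n+1}$. By the definition of the radius and Lemma~\ref{lem:factor},
\[
[\alpha+r,\beta-r)\subseteq\Per_{p_{n+1}}(\phi x)=\Per_{p_{n+1}}(x)-t.
\]
The interval on the left has length at least $3p_n-2r\ge2p_n$. By
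Claim~\ref{claim:long}, its translate by $t$ lies in $[\alpha,\beta)+kp_{n+1}$ for
some $k$. This means that $|t-kp_{n+1}|\le r$. So a single integer $j\in[-r,r]$ is
congruent to $g(\phi)$ modulo $p_{n+1}$ for infinitely many $n$. Then $g(\phi)=j$,
and $\phi=\sigma^j$ by Lemma~\ref{lem:embed}.

\medskip\noindent\emph{Large entropy.}
Take $k_0>e^h$, and suppose inductively that $(\log k_n)/p_n>h$. Call two elements
of $W_n^{\,m}$ equivalent if they differ by a permutation of their $m$ words. There
are at most $(m+1)^{k_n}$ classes. Let $V_n$ be a largest one. Then
\[
\frac{\log k_{n+1}}{p_{n+1}}\ \ge\
\frac{m\log k_n-k_n\log(m+1)}{(k_n+m+1)\,p_n},
\]
and the right side tends to $(\log k_n)/p_n>h$ as $m\to\infty$. Choose $p_{n+1}$ so
large that it exceeds $h$. Then $V_n$ has more than one element, so its elements
involve two distinct words of $W_n$. A permutation can bring either of them to the
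$i$th place, which proves \eqref{eq:vary}. Finally, $p_X(p_n)\ge k_n>e^{hp_n}$ for
all $n$, so the entropy is at least $h$.

\medskip\noindent\emph{Unique ergodicity.}
Keep this choice of $V_n$ and fix a word $w$. All $(n+1)$-blocks carry the same words
of $W_n$ with the same multiplicities. So they contain the same number $e_n$ of
occurrences of $w$ that lie within a single $n$-block. Fewer than $|w|$ other
occurrences start in each $n$-block. Hence, in every window of length $N$ of $x$,
and so of any point of $X$, the frequency of $w$ differs from $e_n/p_{n+1}$ by at
most $|w|/p_n+o(1)$, uniformly as $N\to\infty$. Integrating, every invariant
probability measure $\mu$ satisfies
\[
\bigl|\mu([w])-e_n/p_{n+1}\bigr|\le|w|/p_n,
\]
where $[w]$ is the cylinder of $w$. Letting $n\to\infty$ shows that any two such
measures agree.

\medskip\noindent\emph{Zero entropy.}
Start instead from two letters, and given $W_n=\{a_n,b_n\}$ take
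$V_n=\{a_n^m,b_n^m\}$. Then \eqref{eq:vary} holds and $k_{n+1}=2$. A window of length
$p_n$ is covered by two consecutive $n$-blocks, so $p_X(p_n)\le4p_n$ and the entropy
is zero.
\end{proof}

The realization theorem follows by taking products, as it does in \cite{DDMP}.

\begin{theorem}\label{thm:groups}
Let $G$ be an infinite finitely generated abelian group whose torsion subgroup is
cyclic. Then $G\cong\Aut(X,\sigma)$ for some coalescent Toeplitz subshift $X$, whose
entropy can be taken to be zero or larger than any given number.
\end{theorem}

\begin{proof}
Write $G\cong\Z/b_0\Z\oplus\Z^d$ with $b_0,d\ge1$, and choose distinct primes
$b_1,\dots,b_d$ not dividing $b_0$. Let $X_0$ be a periodic orbit with $b_0$ points.
Its endomorphisms are the $b_0$ powers of the shift. For $1\le i\le d$, let $X_i$ be
given by Theorem~\ref{thm:entropy} for the scale $(b_i^n)_{n\ge1}$. By
Lemma~\ref{lem:product}, $X=X_0\times\dots\times X_d$ is Toeplitz and
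$\End(X,\sigma)\cong\Z/b_0\Z\oplus\Z^d$. This is a group, so $X$ is coalescent. The
entropy of $X$ is the sum of the entropies of its factors, so it can be made zero or
as large as we wish.
\end{proof}

We have not addressed the final question of \cite{DDMP}, which asks which countable
subgroups of an odometer occur as automorphism groups of Toeplitz subshifts.

\begin{thebibliography}{99}

\bibitem{BK} W.~Bu{\l}atek and J.~Kwiatkowski, \emph{Strictly ergodic Toeplitz flows
with positive entropies and trivial centralizers}, Studia Math. \textbf{103} (1992),
133--142.

\bibitem{CaKa} J.~Cassaigne and J.~Karhum\"aki, \emph{Toeplitz words, generalized
periodicity and periodically iterated morphisms}, European J. Combin. \textbf{18}
(1997), 497--510.

\bibitem{CKlin} V.~Cyr and B.~Kra, \emph{The automorphism group of a shift of linear
growth: beyond transitivity}, Forum Math. Sigma \textbf{3} (2015), e5.

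\bibitem{CKquad} V.~Cyr and B.~Kra, \emph{The automorphism group of a shift of
subquadratic growth}, Proc. Amer. Math. Soc. \textbf{144} (2016), 613--621.

\bibitem{DDMP16} S.~Donoso, F.~Durand, A.~Maass and S.~Petite, \emph{On automorphism
groups of low complexity subshifts}, Ergodic Theory Dynam. Systems \textbf{36}
(2016), 64--95.

\bibitem{DDMP} S.~Donoso, F.~Durand, A.~Maass and S.~Petite, \emph{On automorphism
groups of Toeplitz subshifts}, Discrete Anal. 2017:11, 19~pp.

\bibitem{DKL} T.~Downarowicz, J.~Kwiatkowski and Y.~Lacroix, \emph{A criterion for
Toeplitz flows to be topologically isomorphic and applications}, Colloq. Math.
\textbf{68} (1995), 219--228.

\bibitem{DKK} A.~Dymek, S.~Kasjan and G.~Keller, \emph{Automorphisms of
$\mathcal{B}$-free and other Toeplitz shifts}, arXiv:2111.10679.

\bibitem{Gr} C.~Grillenberger, \emph{Constructions of strictly ergodic systems I.
Given entropy}, Z. Wahrsch. Verw. Gebiete \textbf{25} (1973), 323--334.

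\bibitem{MT} K.~Medynets and J.~P. Talisse, \emph{Toeplitz subshifts with trivial
centralizers and positive entropy}, Involve \textbf{12} (2019), 395--410.

\bibitem{PS} R.~Pavlov and S.~Schmieding, \emph{Local finiteness and automorphism
groups of low complexity subshifts}, arXiv:2107.06062.

\bibitem{Salo} V.~Salo, \emph{Toeplitz subshift whose automorphism group is not
finitely generated}, Colloq. Math. \textbf{146} (2017), 53--76.

\bibitem{Wi} S.~Williams, \emph{Toeplitz minimal flows which are not uniquely
ergodic}, Z. Wahrsch. Verw. Gebiete \textbf{67} (1984), 95--107.

\end{thebibliography}

\end{document}
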